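# A short proof of the Kolesnikov–Tikhonov regularity theorem for the Monge–Ampère equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolesnikov and Tikhonov proved that the Brenier potential from a measure $e^{-V}dx$ to a compactly supported log-concave measure has its Hessian in $W^{\varepsilon,1}_{\rm loc}$, under a one-sided Besov condition on $V$. We give an elementary proof, with the same range of exponents, by comparing the Legendre transforms of the potential and of its mollification. The proof needs neither the above-tangent inequality nor the theory of Besov spaces. We also show that one hypothesis of the theorem can be omitted.

## 1. Introduction

Let $\mu=e^{-V}dx$ and $\nu=e^{-W}dx$ be probability measures on $\mathbb R^d$, with $V$ real-valued. Let $\nabla\Phi$ be the optimal transport map from $\mu$ to $\nu$. We use only that $\Phi$ is convex and that $\nabla\Phi$ pushes $\mu$ forward to $\nu$. Write $B_r$ for the ball of radius $r$ centred at $0$, and put
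$$\delta_hF(x)=F(x+h)+F(x-h)-2F(x),$$
$$\|H\|_{W^{\varepsilon,1}(Q)}=\int_Q|H|\,dx+\int_Q\int_Q\frac{|H(x)-H(y)|}{|x-y|^{d+\varepsilon}}\,dx\,dy .$$

The hypotheses are the following.

- **(H1)** For some $1\le p\le\infty$ and $0<\gamma<1$,
$$\int_{B_1}\frac{\|(\delta_yV)_+\|_{L^p(\mu)}}{|y|^{d+1/p+\gamma}}\,dy<\infty .$$
- **(H2)** The density $e^{-V}$ is locally bounded away from $0$.
- **(H3)** The measure $\nu$ is supported in $B_R$ and is log-concave. Equivalently [1], $W:\mathbb R^d\to(-\infty,+\infty]$ can be taken convex, and infinite outside $B_R$.
- **(A)** There is $U\in W^{1,1}_{\rm loc}$ such that $V-U$ is bounded and $|\nabla U|\in L^1(\mu)$.

**Theorem 1** (Kolesnikov–Tikhonov [10, Theorem 1]). *Assume (H1)–(H3) and (A). Then the distributional Hessian $D^2\Phi$ has no singular part, and $D^2\Phi\in W^{\varepsilon,1}(Q)$ for every cube $Q$ and every $0<\varepsilon<\gamma/2$.*

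Assumption B of [10], that the support of $\nu$ is compact and convex, is contained in (H3).

### Previous results

For the Monge–Ampère equation with right-hand side bounded away from $0$ and $\infty$, interior $W^{2,1}$ and $W^{2,1+\epsilon}$ estimates are due to De Philippis and Figalli [5], De Philippis, Figalli and Savin [6], and Schmidt [13]. Caffarelli [2] had proved $W^{2,p}$ and $C^{2,\alpha}$ estimates for continuous and Hölder right-hand sides. Theorem 1 assumes neither continuity of $e^{-V}$ nor an upper bound for it.

The only earlier proof of Theorem 1 that I know is the original one. It has three main components.

1. **A weighted above-tangent inequality**, imported from [9]:
$$\int\delta_yV\,\delta_y\Phi\,d\mu\ \ge\ \int\big\langle(D_a^2\Phi)^{-1}\nabla\delta_y\Phi,\nabla\delta_y\Phi\big\rangle\,d\mu .$$
Here $D_a^2\Phi$ is the absolutely continuous part of $D^2\Phi$. The method of [9] uses McCann's change of variables formula [11], an integration by parts involving $\nabla W$, and a lower bound for the distributional divergence of a composition of two nonsmooth monotone maps. In [10] the inequality is stated for $W\in C^2$ and then extended to general log-concave targets.
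2. **Cut-off estimates**, which turn the resulting weighted bound into a global Besov bound for $\xi\nabla\Phi$, with $\xi\in C_c^\infty$.
3. **A theorem on equivalent Besov norms** [14, Ch. V], which passes from second differences of $\nabla\Phi$ to first differences of $D^2\Phi$.

### What is new

Section 2 proves Theorem 1 without these three components. The mollification $\Phi_t$ of $\Phi$ is a smooth subsolution, so the classical change of variables formula applies to it. Applying that formula to the single test function $\Phi^*-\Phi_t^*$ leads to
$$\|\nabla\Phi_t-\nabla\Phi\|_{L^1(K)}\le Ct^{1+\gamma/2}\qquad\text{for bounded }K .$$
Summing a geometric series then gives the theorem.

We never differentiate $W$, invert a Hessian, or approximate the measures. Beyond basic real analysis, the only result used is Alexandrov's theorem, which holds for every convex function and also underlies the original proof.

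Section 3, which is not needed for Theorem 1, proves the following addition.

**Theorem 2.** *Theorem 1 holds without hypothesis (A).*

### Sources of the ideas

The use of (A) in (5), and Hölder's inequality in (10), follow [10]. Inequality (6) is the easy half of McCann's formula [11]. Comparing a solution with its regularization is a standard route to Hölder continuity for the complex Monge–Ampère equation; see [8].

The principle that a Fenchel–Young gap controls the distance between two gradients comes from the stability theory of optimal transport. See Ambrosio's argument in [7], Carlier [3], and, for nonsmooth potentials, [4, 12, 16]. Step 3 is an elementary instance of it. Step 4 is the dyadic summation familiar from Bernstein's inverse approximation theorem. No result of these papers is assumed below.

## 2. Proof of Theorem 1

### Preliminaries

The measure $\mu$ is equivalent to Lebesgue measure. Hence $\Phi$ is finite on $\mathbb R^d$, and $\nabla\Phi$ lies almost everywhere in the interior $\Omega$ of the convex set $\{W<\infty\}$. In particular $\Phi$ is $R$-Lipschitz. The function $V$ is locally integrable, because $V\ge-e^{-V}$ and $V$ is locally bounded above by (H2).

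The distributional Hessian of a convex function is a locally finite measure with positive semidefinite values. Let $D_a^2\Phi\in L^1_{\rm loc}$ be the density of its absolutely continuous part. *Alexandrov's theorem* [15, Theorem 14.25] states that, for almost every $x$,
$$\nabla\Phi(x+h)=\nabla\Phi(x)+D^2_a\Phi(x)\,h+o(|h|)\tag{1}$$
as $h\to0$ with $\Phi$ differentiable at $x+h$.

Fix an even probability density $\rho\in C_c^\infty(B_1)$. For $0<t\le1$ put $\rho_t=t^{-d}\rho(\cdot/t)$ and
$$\Phi_t=\Phi*\rho_t,\qquad V_t=V*\rho_t,\qquad u_t=\Phi_t-\Phi,\qquad \eta_t=(V_t-V)_+ .$$
The function $\Phi_t$ is smooth, convex and $R$-Lipschitz. Constants $C$ never depend on the parameters $t,s,h$.

Since $\rho$ is even,
$$u_t=\tfrac12\int\delta_y\Phi\,\rho_t(y)\,dy,\qquad V_t-V=\tfrac12\int\delta_yV\,\rho_t(y)\,dy .\tag{2}$$
We have $0\le\delta_y\Phi\le2R|y|$ and $\rho_t(y)\le Ct^{1/p+\gamma}|y|^{-d-1/p-\gamma}$. So (2), Minkowski's inequality and (H1) give
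$$0\le u_t\le Rt,\qquad \|\eta_t\|_{L^p(\mu)}\le Ct^{1/p+\gamma}.\tag{3}$$

If $F$ is $R$-Lipschitz and $g\in W^{1,1}(\mathbb R^d)$, a translation of the variable gives
$$\int g\,\delta_hF\,dx=\int\big(g(x)-g(x+h)\big)\big(F(x+h)-F(x)\big)\,dx\le R|h|^2\|\nabla g\|_{L^1}.\tag{4}$$
By (A), the function $g=e^{-U}$ lies in $W^{1,1}(\mathbb R^d)$ and is comparable to $e^{-V}$. Hence (2) and (4) give
$$\int u_t\,d\mu\le Ct^2.\tag{5}$$
This is the only use of (A).

### Step 1. The mollification is a subsolution

We first check that, almost everywhere,
$$D_a^2\Phi>0\qquad\text{and}\qquad W(\nabla\Phi)-\log\det D_a^2\Phi\le V .\tag{6}$$
Let $x$ be a Lebesgue point of $e^{-V}$ at which (1) holds and $z=\nabla\Phi(x)\in\Omega$. Put $M=D_a^2\Phi(x)$. For $\theta>0$ and all small $r$, (1) and the push-forward property give
$$\mu(x+B_r)\le\nu\big(z+r(MB_1+B_\theta)\big).$$
Divide by $|B_r|$, let $r\to0$, and then let $\theta\to0$. Since $W$ is continuous at $z$, we obtain $0<e^{-V(x)}\le e^{-W(z)}\det M$. This is (6).

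Now mollify. The singular part of $D^2\Phi$ is nonnegative, so at every point
$$\nabla\Phi_t=(\nabla\Phi)*\rho_t\in\Omega,\qquad D^2\Phi_t\ge(D_a^2\Phi)*\rho_t>0 .$$
The function $(z,M)\mapsto W(z)-\log\det M$ is convex on $\Omega\times\{M>0\}$ and decreasing in $M$. By (6) and Jensen's inequality,
$$W(\nabla\Phi_t)-\log\det D^2\Phi_t\le V_t .$$
Since $D^2\Phi_t>0$, the map $\nabla\Phi_t$ is a smooth diffeomorphism onto its image. Therefore, for every Borel function $v\ge0$,
$$\int v\,d\nu\ \ge\ \int v(\nabla\Phi_t)\,e^{-W(\nabla\Phi_t)}\det D^2\Phi_t\,dx\ \ge\ \int v(\nabla\Phi_t)\,e^{-V_t}dx .\tag{7}$$

### Step 2. Test with the difference of the Legendre transforms

Let $F^*(z)=\sup_x\,(x\cdot z-F(x))$. If $F$ is convex and $z=\nabla F(x)$, the supremum is attained at $x$.

Since $\Phi\le\Phi_t\le\Phi+Rt$, the transforms $\Phi^*$ and $\Phi_t^*$ are finite on the same set. Put $v=\Phi^*-\Phi_t^*$ on that set and $v=0$ elsewhere. Then $v$ is Borel and $0\le v\le Rt$.

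At $z=\nabla\Phi_t(x)$ we have $\Phi_t^*(z)=x\cdot z-\Phi_t(x)$ and $\Phi^*(z)\ge x\cdot z-\Phi(x)$. Hence
$$v(\nabla\Phi_t)\ge u_t .$$
At $z=\nabla\Phi(x)$ we have $\Phi^*(z)=x\cdot z-\Phi(x)$. Hence, for almost every $x$,
$$G(x):=u_t(x)-v(\nabla\Phi(x))=\sup_h\big[h\cdot\nabla\Phi(x)-\Phi_t(x+h)+\Phi_t(x)\big]\ \ge0 .\tag{8}$$
The push-forward property, (7), and the inequality $1-e^{-a}\le a_+$ now give
$$\int G\,d\mu=\int u_t\,d\mu-\int v\,d\nu\ \le\ \int u_t\,(e^{-V}-e^{-V_t})\,dx\ \le\ \int u_t\,\eta_t\,d\mu .\tag{9}$$
All these integrals are finite, since $u_t$ and $v$ are bounded, $\eta_t\in L^1(\mu)$, and $\int e^{-V_t}dx\le1$ by (7). By Hölder's inequality, (3) and (5),
$$\int G\,d\mu\le\|\eta_t\|_{L^p(\mu)}\,\|u_t\|_\infty^{1/p}\,\|u_t\|_{L^1(\mu)}^{1-1/p}\le Ct^{1/p+\gamma}\,t^{1/p}\,t^{2-2/p}=Ct^{2+\gamma}.\tag{10}$$

### Step 3. The function $G$ controls $\nabla u_t$

By (8) and the convexity of $\Phi_t$, for every $h$,
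$$G(x)+\delta_h\Phi_t(x)\ \ge\ h\cdot\nabla\Phi(x)+\Phi_t(x-h)-\Phi_t(x)\ \ge\ -h\cdot\nabla u_t(x).$$
The left side is even in $h$, so
$$|h\cdot\nabla u_t|\le G+\delta_h\Phi_t\quad\text{a.e.}$$

Integrate over a bounded set $K$ with respect to Lebesgue measure. Both terms on the right are nonnegative. Estimate the first by (H2) and (10), and the second by (4) with a fixed $g\in C_c^\infty$, $g\ge\mathbf 1_K$. For $h=se_i$ with $s>0$, this gives
$$s\int_K|\partial_iu_t|\,dx\le C_K\,(t^{2+\gamma}+s^2).$$
Choosing $s=t^{1+\gamma/2}$, we obtain
$$\|\nabla u_t\|_{L^1(K)}\le C_K\,t^{1+\gamma/2}.\tag{11}$$

### Step 4. Sum over dyadic scales

Let $Q$ be an open cube and $0<\varepsilon<\gamma/2$. For $t\le1/2$ put $H_t=D^2(\Phi_t-\Phi_{2t})$. Convolutions commute, so $\Phi_t-\Phi_{2t}=u_t*\rho_{2t}-u_{2t}*\rho_t$. Thus
$$(H_t)_{ij}=\partial_iu_t*\partial_j\rho_{2t}-\partial_iu_{2t}*\partial_j\rho_t .$$
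Since $\|D^k\rho_t\|_{L^1}=C_kt^{-k}$, estimate (11) with $K=Q+B_1$ yields
$$\|H_t\|_{L^1(Q)}\le Ct^{\gamma/2},\qquad\|\nabla H_t\|_{L^1(Q)}\le Ct^{\gamma/2-1}.$$
As $Q$ is convex, it follows that
$$\int_{Q\cap(Q-h)}|H_t(x+h)-H_t(x)|\,dx\le Ct^{\gamma/2}\min(1,|h|/t).$$
Because $0<\varepsilon<1$, integration in $h$ gives
$$\|H_t\|_{W^{\varepsilon,1}(Q)}\le Ct^{\gamma/2}\Big(1+\int_{\mathbb R^d}\frac{\min(1,|h|/t)}{|h|^{d+\varepsilon}}\,dh\Big)\le Ct^{\gamma/2-\varepsilon}.$$
These bounds are summable over $t=2^{-k}$. Hence the sequence
$$D^2\Phi_{2^{-n}}=D^2\Phi_1+\sum_{k=1}^nH_{2^{-k}}$$
converges in the Banach space $W^{\varepsilon,1}(Q)$, and in particular in $L^1(Q)$. By (3), $\Phi_{2^{-n}}\to\Phi$ uniformly, so the limit is the distributional Hessian of $\Phi$ on $Q$. Since $Q$ is arbitrary, $D^2\Phi$ has no singular part, and Theorem 1 is proved. ∎

## 3. Proof of Theorem 2

It suffices to derive (5) from (2)–(4), which do not use (A). Let $0<s\le1$. Applying (4) with $g=\rho_s(x-\cdot)$ and using (2), we get
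$$\|u_t*\rho_s\|_\infty\le Ct^2/s.\tag{12}$$
Jensen's inequality gives $e^{-V_s}\le e^{-V}*\rho_s$. So for every bounded Borel $w\ge0$,
$$\int w\,e^{-V_s}dx\le\int w*\rho_s\,d\mu.\tag{13}$$

**The case $p=\infty$.** By (3), $e^{-V}\le Ce^{-V*\rho}$ almost everywhere. So (5) follows from (13) and (12) with $s=1$ and $w=u_t$.

**The case $p<\infty$.** Put $N(w)=(\int w\,d\mu)^{1/p}$. From $1-e^{-a/p}\le a_+$ we have
$$e^{-V/p}\le e^{-V_s/p}+\eta_s\,e^{-V/p}.$$
Take norms in $L^p(w\,dx)$ and use (13) and (3):
$$N(w)\le N(w*\rho_s)+C\big(s\|w\|_\infty\big)^{1/p}s^\gamma.\tag{14}$$

Let $s_k=2^kt$, and let $n$ be the first index with $s_n>1$. Define $w_0=u_t$ and $w_{k+1}=w_k*\rho_{s_k}$ for $0\le k<n$. Then, with $C$ independent of $k$,
$$s_k\|w_k\|_\infty\le Ct^2\qquad(0\le k\le n).$$
For $k=0$ this is (3). For $k\ge1$ it follows from (12), because $\|w_k\|_\infty\le\|u_t*\rho_{s_{k-1}}\|_\infty$. Iterating (14) gives
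$$N(u_t)\le\|w_n\|_\infty^{1/p}+Ct^{2/p}\sum_{k<n}s_k^\gamma\le Ct^{2/p}.$$
This is (5), and Steps 1–4 apply unchanged. ∎
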